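\documentclass[10pt]{amsart}
\usepackage{amssymb,amscd}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{keylemma}{Key Lemma}
\newtheorem*{corollary}{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Ga}{\Gamma}
\newcommand{\uGa}{\underline{\Gamma}}
\newcommand{\ten}{\otimes}
\newcommand{\lten}{\otimes^{\mathbf{L}}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\iso}{\xrightarrow{\sim}}
\newcommand{\liso}{\xleftarrow{\sim}}
\newcommand{\on}{\text{ on }}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
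\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\vect}{vec}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\holim}{holim}

\begin{document}

\title[Cyclic homology without localization]
{On the cyclic homology of schemes:\\ a proof without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Keller's theorem that the mixed complex of a
scheme agrees with that of its category of perfect complexes. It covers
the versions with supports and for vector bundles. The idea is to
sheafify a single tensor factor of the Hochschild complex. No
localization theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main theorem}
Let $X$ be a quasi-compact quasi-separated scheme over a field $k$, and
$Z\subset X$ a closed subset with quasi-compact complement. We keep this
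notation throughout. In \cite{Keller98}, Keller constructs a trace
morphism
\[
\tau_Z : M(\per(X\on Z)) \to \R\Ga_Z(X,M(\co_X))
\]
from the mixed complex of the perfect complexes supported in $Z$ to the
hypercohomology of the sheafified mixed complex of $\co_X$. His main
theorem \cite[5.2]{Keller98}, stated for separated $X$, says that
$\tau_Z$ is invertible. He deduces that the cyclic homology of $X$ is
that of its perfect complexes and, in the presence of an ample line
bundle, that of its exact category of vector bundles. We reprove all of
these statements, for the same morphisms (\ref{main}).

\subsection{Earlier proofs}
Keller combines the localization theorem of Thomason--Trobaugh \cite{TT}
with his own localization theorem for cyclic homology \cite{Keller99} to
obtain Mayer--Vietoris triangles. He shows that the trace respects their
connecting morphisms and so reduces to the affine case. That case rests on
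the descent theorem of Weibel--Geller \cite{WG}. The same strategy is
followed by Blumberg--Mandell \cite{BM} for topological Hochschild
homology, by Efimov \cite{Efimov} for matrix factorizations, and by
Chen--Tu \cite{ChenTu} over a base ring.

A second approach describes bimodules by kernels on $X\times X$ and
identifies Hochschild homology with the cohomology of the derived
self-intersection of the diagonal; see \cite{Kuznetsov}, \cite{BFN},
\cite[2.2]{Chen}. To recover the theorem in this way, one must also
compare the result with the sheafified mixed complex, circle action
included. Both approaches depend on having enough perfect complexes on
$X$.

\subsection{The method}
Let $\cp$ be the dg category of fibrant perfect complexes. Its Hochschild
complex is built from the spaces
\[
\Hom(P_n,P_0)\ten\Hom(P_{n-1},P_n)\ten\cdots\ten\Hom(P_0,P_1).
\]
The trace is defined by sheafifying all the factors. We sheafify only the
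first. The result is a complex of $\co_X$-modules $\cf$ through which the
trace factors, and the theorem follows from two observations.
\begin{itemize}
\item[(1)] The complex $\R\Ga(X,\cf)$ is the Hochschild complex of $\cp$,
because $\R\Ga(X,?)$ commutes with sums of complexes with quasi-coherent
homology.
\item[(2)] Sheafifying the remaining factors does not change the homology
of $\cf$, because perfect complexes generate the derived category.
\end{itemize}
Thus we use no localization theorem, dg quotient or kernel on $X\times X$,
and there are no connecting morphisms to compare. The affine descent
theorem of Weibel--Geller comes out as a special case.

Neither of our two tools is new. Lemma \ref{change} is a form of the
argument of Dennis--Waldhausen \cite[p.~391]{Waldhausen}. The closest
earlier work is \cite[\S\S 6--8]{BM}, where this argument yields the
localization theorem, and the comparison is then obtained along Keller's
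route. Our second tool is the generation theorem of Neeman \cite{Neeman},
Bondal--Van den Bergh \cite{BV} and Rouquier \cite{Rouquier}. The
prototype of (2) is the classical fact that the Hochschild homology of a
commutative algebra commutes with localization (cf.\ \cite{WG}). What we
have not seen elsewhere is the use of $\cf$ to pass directly from these
tools to the theorem, and the treatment of vector bundles by Koszul
complexes in \ref{bundles}.

\subsection{Organization of the article}
Section 2 contains the lemma on dg categories. Section 3 recalls the trace
morphism, and section 4 states and proves the main theorem. So that the
whole cost of the proof is visible, appendix A reproduces the proof of the
generation theorem. From \cite{Keller98} and \cite{Keller99} we take only
definitions. Beyond basic facts on derived categories of sheaves, we quote
one theorem, due to Weibel. It is used only in \ref{proofcor}, to compare
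two definitions of $HC_*(X)$.

\section{Homology theories for categories}

We fix notation for Hochschild complexes with coefficients and give a
condition under which they are unaffected by a change of category. All dg
categories are small and defined over $k$.

\subsection{Hochschild complexes and bar complexes}
Let $\cb$ be a dg category and $N$ a bimodule over $\cb$, with $N(P,Q)$
contravariant in $P$ and covariant in $Q$. The Hochschild complex
$C(\cb,N)$ is the sum total complex with columns
\[
\bigoplus_{P_0,\ldots,P_n}
N(P_n,P_0)\ten\cb(P_{n-1},P_n)\ten\cdots\ten\cb(P_0,P_1),\qquad n\geq 0.
\]
Its differential is $b+(-1)^nd$, where $b$ is the Hochschild boundary and
$d$ the internal differential. We put $C(\cb)=C(\cb,\cb)$. The mixed
complex $M(\cb)$ is formed by the first two columns of the cyclic
bicomplex. The second of these is contractible, so that $C(\cb)\to M(\cb)$
is a natural quasi-isomorphism. A morphism of the mixed derived category
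is invertible as soon as its underlying morphism of complexes is. We may
therefore test invertibility on Hochschild complexes.

For a contravariant module $E$ and a covariant module $G$, we write
$E\lten_\cb G$ for the bar complex, with columns
\[
\bigoplus_{P_0,\ldots,P_n}
E(P_n)\ten\cb(P_{n-1},P_n)\ten\cdots\ten\cb(P_0,P_1)\ten G(P_0).
\]
As functors of the modules, both constructions preserve
quasi-isomorphisms, cones, sums and filtered colimits. The augmentation
\begin{equation}\label{bar}
\cb(?,P)\lten_\cb G\to G(P)
\end{equation}
is a homotopy equivalence, as one sees by inserting $\id_P$.

\subsection{Change of category}\label{change}
Let $f:\ca\to\cb$ be a dg functor. We regard modules over $\cb$ as modules
over $\ca$ through $f$. We say that a contravariant $\cb$-module $E$ is
\emph{determined by $\ca$} if the multiplication
\[
E\lten_\ca\cb(Q,?)\to E(Q)
\]
is a quasi-isomorphism for each $Q\in\cb$. This property is stable under
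quasi-isomorphisms, shifts, cones, direct summands and filtered colimits.
If $f$ is fully faithful, the modules $\cb(?,fP)$ have it, by \eqref{bar}.

\begin{lemma}
If $N(?,Q)$ is determined by $\ca$ for each $Q\in\cb$, then
$C(\ca,N)\to C(\cb,N)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
A cyclic permutation of the tensor factors identifies
$C(\cb,N\lten_\ca\cb)$ with $C(\ca,\cb\lten_\cb N)$. Call this complex
$W(\ca)$, and define $W(\cb)$ likewise, using the identity of $\cb$. The
multiplications $N\lten_\ca\cb\to N$ and $\cb\lten_\cb N\to N$ give the top
row of a commutative diagram
\[
\begin{CD}
C(\cb,N) @<<< W(\ca) @>>> C(\ca,N)\\
@| @VVV @VVV\\
C(\cb,N) @<<< W(\cb) @>>> C(\cb,N).
\end{CD}
\]
The upper left arrow is a quasi-isomorphism by assumption. So are the other
three horizontal arrows, which come from bar resolutions of $N$. Hence so
is the middle vertical arrow, and then the right one.
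\end{proof}

\section{The trace morphism}

After some standard facts on complexes of sheaves, we recall the
definition of $\tau_Z$ and express it in terms of fibrant complexes.

\subsection{Complexes of sheaves}\label{sheaves}
We use derived functors in the sense of \cite{Spaltenstein}. The
hypercohomology of a complex of $\co_X$-modules, or of a mixed complex of
sheaves, is that of the underlying complex of sheaves of vector spaces. We
write $\cd X$ for the derived category of $\co_X$-modules, $\cd_{qc}X$ for
the subcategory of complexes with quasi-coherent homology, and $\Hom_U$ for
the complex of morphisms over an open set $U$.

If $U$ is affine and $K\in\cd_{qc}U$, then
\begin{equation}\label{serre}
H^n(U,K)=\Ga(U,H^nK),
\end{equation}
so that $\cd_{qc}U$ is the derived category of $\co(U)$ \cite{BN}. Indeed,
Serre's vanishing theorem gives \eqref{serre} if $K$ is bounded below. In
general, let $K'=\holim_r\tau^{\geq -r}K$. Milnor's sequence then gives
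$H^n(V,K')=\Ga(V,H^nK)$ for all affine open $V\subset U$, which also shows
that $K\to K'$ is invertible.

Let $j:U\to X$ be the inclusion of a quasi-compact open set. By
\eqref{serre} and the Mayer--Vietoris sequence, $\R j_*$ takes $\cd_{qc}U$
to $\cd_{qc}X$, and we have the following fact.
\begin{itemize}
\item[(C)] On complexes with quasi-coherent homology, $H^n(U,?)$ commutes
with sums and filtered colimits. Hence so do $H^n_Z(X,?)$ and, for each
perfect complex $P$ on $U$, the functor
$\Hom_{\cd U}(P,?)=H^0(U,P^\vee\lten\,?)$.
\end{itemize}

A complex is \emph{fibrant} if it is $K$-injective with injective
components. The functors $j^*$, $j_*$ and $\uGa_Z$ (subsheaf of sections
supported in $Z$) have exact left adjoints and so preserve fibrant
complexes. If $Q$ is fibrant, then $\sHom(P,Q)$ represents $\R\sHom(P,Q)$.
Its components are flasque, and its sections over any open set compute its
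hypercohomology there. Consequently,
\begin{equation}\label{rhom}
\Hom_X(P,\uGa_ZQ)=\Ga_Z(X,\sHom(P,Q))\iso\R\Ga_Z(X,\sHom(P,Q)).
\end{equation}

\subsection{Koszul complexes}\label{koszul}
For a finite family $s=(s_i)$ of sections of line bundles $L_i$, put
\[
K_m(s)=\bigotimes_i\bigl(\co_X\xrightarrow{s_i^m}L_i^{m}\bigr),
\qquad m\geq 1,
\]
with $\co_X$ in degree $0$. This complex is acyclic on each of the open
sets $X_{s_i}$ where $s_i$ is invertible. The maps $(\id,s_i)$ make the
$K_m(s)$ into a direct system. For quasi-coherent $F$, we have
$\varinjlim\Ga(X,L_i^m\ten F)=\Ga(X_{s_i},F)$. Hence
$\varinjlim\Ga(X,K_m(s)\ten F)$ is the augmented \v{C}ech complex
\[
\Ga(X,F)\to\bigoplus_i\Ga(X_{s_i},F)\to
\bigoplus_{i<l}\Ga(X_{s_i}\cap X_{s_l},F)\to\cdots.
\]

\subsection{Definition of the trace}\label{trace}
We follow \cite[\S4]{Keller98}. For $U\subset X$ open, let
$\per_1(U\on Z)$ be the dg category of perfect complexes on $U$ acyclic
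off $Z$, and $\per_0U$ the full subcategory of acyclic ones. (To make
them small, bound the size of the complexes by a sufficiently large
cardinal.) Put
\[
M(\per(U\on Z))=\cone\bigl(M(\per_0U)\to M(\per_1(U\on Z))\bigr),
\]
and similarly for $C$. As $U$ varies, we get a presheaf, whose associated
sheaf $\cm_Z$ is acyclic off $Z$. We omit $Z$ from the notation if $Z=X$.
In the mixed derived category, we have the composition
\[
\sigma_Z: M(\per(X\on Z))\to\R\Ga(X,\cm_Z)\liso\R\Ga_Z(X,\cm_Z)
\to\R\Ga_Z(X,\cm).
\]
Let $M(\co_X)$ be the sheaf associated with $U\mapsto M(\co(U))$. The
object $\co_U$ defines a morphism $\kappa_U:M(\co(U))\to M(\per U)$, whence
a morphism $\kappa:M(\co_X)\to\cm$. We will see in \ref{affine} that
$\kappa$ is a quasi-isomorphism. The trace morphism is
\[
\tau_Z=\R\Ga_Z(X,\kappa)^{-1}\circ\sigma_Z .
\]

\subsection{Fibrant models}\label{models}
Let $\cp_Z(U)\subset\per_1(U\on Z)$ be the full subcategory of fibrant
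complexes. These subcategories are stable under restriction.

\begin{lemma}
The morphism $C(\cp_Z(U))\to C(\per(U\on Z))$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Put $\cb=\per_1(U\on Z)$, $\cn=\per_0U$ and $\cp=\cp_Z(U)$. Let $\ca$ have
as objects the disjoint union of those of $\cn$ and $\cp$, with morphisms
as in $\cb$. Each $Q\in\cb$ has a fibrant resolution, whose cone lies in
$\cn$. So $\cb(?,Q)$ is determined by $\ca$, and $C(\ca)\to C(\cb)$ is a
quasi-isomorphism by lemma \ref{change}. The columns of
$C(\ca)/(C(\cn)\oplus C(\cp))$ are sums over the cyclic sequences of
objects which meet both $\cn$ and $\cp$. Each summand has a tensor factor
$\Hom_U(L,P)$ with $L$ acyclic and $P$ fibrant, and is therefore acyclic.
Thus $C(\cn)\oplus C(\cp)\to C(\cb)$ is a quasi-isomorphism, which is the
claim.
\end{proof}

\section{The main theorem and its proof}

We state the theorem in \ref{main}. Observations (2) and (1) of the
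introduction are made precise in \ref{key} and \ref{proofmain},
respectively. Vector bundles are treated in \ref{bundles}.

\subsection{The main theorem}\label{main}
Put $M(X)=\R\Ga(X,M(\co_X))$. Let $\cv(X)$ be the dg category of bounded
complexes of vector bundles on $X$ and $\cv_0(X)$ the subcategory of
acyclic ones. By definition \cite{Keller99}, the mixed complex
$M(\vect X)$ of the exact category of vector bundles is the cone over
$M(\cv_0(X))\to M(\cv(X))$. Its cyclic homology is denoted by
$HC^{\mathrm{der}}_*(\vect X)$.

\begin{theorem}
\begin{itemize}
\item[a)] The trace morphism
$\tau_Z:M(\per(X\on Z))\to\R\Ga_Z(X,M(\co_X))$ is invertible in the mixed
derived category. In particular, so is $\tau:M(\per X)\to M(X)$.
\item[b)] If $X$ has an ample line bundle, the composition
$M(\vect X)\to M(\per X)\to M(X)$ is invertible as well.
\end{itemize}
\end{theorem}

\begin{corollary}
Let $HC_*(X)$ be the cyclic homology of $X$ in the sense of
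\cite{Weibel}. The trace induces an isomorphism $HC_*(\per X)\iso HC_*(X)$
and, if $X$ has an ample line bundle, an isomorphism
$HC^{\mathrm{der}}_*(\vect X)\iso HC_*(X)$.
\end{corollary}

\subsection{The key lemma}\label{key}
For a full subcategory $\ca\subset\cp(X)$, let $\langle\ca\rangle$ be the
smallest strictly full triangulated subcategory of $\cd_{qc}X$ which
contains $\ca$ and is closed under sums. The generation theorem
(\ref{generation}) says that $\langle\cp_Z(X)\rangle$ consists of all
objects acyclic off $Z$. In particular,
$\langle\cp(X)\rangle=\cd_{qc}X$. Let $N_Z$ be the bimodule over $\cp(X)$
given by $N_Z(P,Q)=\Hom_X(P,\uGa_ZQ)$.

\begin{keylemma}
The following morphisms are quasi-isomorphisms:
\begin{itemize}
\item[a)] $C(\cp(X),\cp(U))\to C(\cp(U))$, for each quasi-compact open
$U\subset X$;
\item[b)] $C(\cp_Z(X),N_Z)\to C(\cp(X),N_Z)$;
\item[c)] $C(\Hom_X(I,I))\to C(\cp(X))$, if $X$ is affine and $I$ is a
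fibrant resolution of $\co_X$.
\end{itemize}
\end{keylemma}

\begin{proof}
Let $\ca\subset\cp(X)$ be a full subcategory, $j:U\to X$ the inclusion of a
quasi-compact open set, and $Q\in\cp(U)$. For fibrant $K\in\cd_{qc}X$,
composition defines a morphism
\[
\mu_K:\Hom_X(?,K)\lten_\ca\Hom_U(Q,j^*?)\to\Hom_U(Q,j^*K).
\]
This is a morphism of triangle functors of $K\in\cd_{qc}X$. Both functors
commute with sums by (C), and $\mu_K$ is invertible for $K\in\ca$ by
\eqref{bar}. So $\mu_K$ is invertible for all $K\in\langle\ca\rangle$.

Now let $Q'\in\cp(U)$ and make the following choices:
\begin{itemize}
\item[a)] $\ca=\cp(X)$ and $K=j_*Q'$, so that $j^*K=Q'$ and
$\Hom_X(?,K)=\Hom_U(j^*?,Q')$;
\item[b)] $U=X$, $\ca=\cp_Z(X)$ and $K=\uGa_ZQ'$;
\item[c)] $U=X$, $\ca=\{I\}$ and $K=Q'$.
\end{itemize}
We have $K\in\langle\ca\rangle$, by the generation theorem in a) and b),
and by \eqref{serre} in c). In each case, the invertibility of $\mu_K$ for
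all $Q$ and $Q'$ is exactly the hypothesis of lemma \ref{change} for the
functor $j^*:\ca\to\cp(U)$.
\end{proof}

\subsection{The morphism $\kappa$}\label{affine}
We claim that $\kappa_U$ is a quasi-isomorphism if $U=\spec A$. It follows
that $\kappa$ is one, since the affine open sets form a basis.

Each perfect complex $P$ on $U$ defines a morphism $c_P:C(A)\to C(\per U)$
through $a\mapsto a\id_P$, and the claim concerns $P=\co_U$. Let
$\eta:\co_U\to I$ be a fibrant resolution. As $A\to\Hom_U(I,I)$ is a
quasi-isomorphism, so is $c_I$, by part c) of the key lemma and lemma
\ref{models}. It remains to compare $c_I$ with $c_{\co_U}$.

Since our categories are $A$-linear, the shuffle product
(cf.\ \cite[4.2]{Loday}) gives a morphism of complexes
$C(A)\ten C(\per U)\to C(\per U)$, and $c_P$ is the product with the cycle
$\id_P$. So it suffices to see that $\id_I$ and $\id_{\co_U}$ are
homologous. This is the usual additivity of the Euler class. Explicitly,
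let $L=I\oplus\co_U[1]$ be the cone over $\eta$, with inclusions $i,j$ and
projections $p,q$. We view $j:\co_U\to L$ and $q:L\to\co_U$ as maps of
degrees $-1$ and $1$. Then $di=0$, $dq=0$, $dj=i\eta$ and $dp=-\eta q$.
Hence the chain
\[
i\ten p+j\ten q+i\ten\eta\ten q
\]
has boundary $\id_L-\id_I+\id_{\co_U}$. Finally, $\id_L$ is a boundary in
$C(\per U)$ because $L$ is acyclic.

\subsection{Proof of part a)}\label{proofmain}
We have to show that $\sigma_Z$ is invertible. By lemma \ref{models}, we
may replace the presheaves in its definition by $U\mapsto C(\cp_Z(U))$ and
$U\mapsto C(\cp(U))$. Denote the associated sheaves by $\cc_Z$ and $\cc$,
and put $\cp=\cp(X)$ and $\cp_Z=\cp_Z(X)$.

Let $\cf$ be the sheaf associated with $U\mapsto C(\cp,\cp(U))$. It is the
complex of $\co_X$-modules with columns
\[
\bigoplus_{P_0,\ldots,P_n}
\sHom(P_n,P_0)\ten_k\cp(P_{n-1},P_n)\ten_k\cdots\ten_k\cp(P_0,P_1).
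\]
A chain with coefficients in $N_Z$ restricts to zero on $X\setminus Z$,
because its first factor does. So we have morphisms
\[
C(\cp_Z)\xleftarrow{\alpha}C(\cp_Z,N_Z)\xrightarrow{\beta}C(\cp,N_Z)
\xrightarrow{\gamma}\R\Ga_Z(X,\cf)\xrightarrow{\delta}\R\Ga_Z(X,\cc).
\]
(If $Z=X$, then $\alpha$ and $\beta$ are identities.) We have
$\sigma_Z\alpha=\delta\gamma\beta$, since both sides equal the composition
\[
C(\cp_Z,N_Z)\to\Ga_Z(X,\cc_Z)\to\Ga_Z(X,\cc)\to\R\Ga_Z(X,\cc).
\]
It is therefore enough to show that the four morphisms are invertible.

For $Q\in\cp_Z$, the inclusion $\uGa_ZQ\to Q$ is a quasi-isomorphism of
fibrant complexes, so $\alpha$ is invertible. By part b) of the key lemma,
$\beta$ is invertible. By part a), the morphism $\cf\to\cc$ is a
quasi-isomorphism on stalks, so $\delta$ is invertible.

For $\gamma$, filter $C(\cp,N_Z)$ and $\cf$ by the columns of index
$\leq n$. A complex of vector spaces is homotopy equivalent to a sum of
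shifts of $k$. So each column of $\cf$ is, up to homotopy, a sum of shifts
of complexes $\sHom(P_n,P_0)$, and these have quasi-coherent homology. By
\eqref{rhom} and (C), the morphism $\gamma$ is invertible on each column.
By induction, it is invertible on each step of the filtration. By (C)
again, it is invertible. \qed

\subsection{Proof of part b)}\label{bundles}
Put $\cv=\cv(X)$ and $\cv_0=\cv_0(X)$. Define $\cg$ and $\cg_0$ like $\cf$,
with $\cv$ and $\cv_0$ in place of $\cp$. Their components are
quasi-coherent. The restriction of $\sigma$ to vector bundles factors as
\[
\cone\bigl(C(\cv_0)\to C(\cv)\bigr)\xrightarrow{\gamma}
\R\Ga\bigl(X,\cone(\cg_0\to\cg)\bigr)\xrightarrow{\delta}\R\Ga(X,\cm).
\]
By ampleness, the affine open sets of the form $X_s$, where $s$ is a
section of a line bundle, are a basis of the topology.

\emph{The morphism $\delta$ is invertible.} The complex $\cg_0$ is acyclic
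since its columns are. So it suffices to show that the morphisms
\[
C(\cv,\cv(U))\to C(\cv(U))\to C(\per U)
\]
are quasi-isomorphisms for affine $U=X_s$, where $s\in\Ga(X,L)$. Each
object of $\cv(U)$ is obtained from $\co_U$ by shifts, cones and direct
summands. So $C(\co(U))\to C(\cv(U))$ is a quasi-isomorphism by lemma
\ref{change}, and \ref{affine} settles the second morphism. For the first,
by the same lemma, we need only check that $\Hom_U(?,\co_U)$ is determined
by $\cv$. As a module over $\cv$, it equals $\varinjlim\cv(?,L^m)$, the
transition maps being given by $s$. By \eqref{bar}, the multiplication of
\ref{change} identifies with
\[
\varinjlim\Hom_U(Q,L^m|_U)\xrightarrow{(s^{-m})}\Hom_U(Q,\co_U),
\]
which is an isomorphism.

\emph{The morphism $\gamma$ is invertible.} Choose a finite family
$s=(s_i)$ such that the $X_{s_i}$ are affine and cover $X$. Their
intersections are affine, so by \eqref{serre} the \v{C}ech complex of this
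cover computes the hypercohomology of $\cg$ and $\cg_0$. Hence the fiber of
$\gamma$ is the cone over $C(\cv_0,N)\to C(\cv,N)$, where $N(P,Q)$ is the
augmented \v{C}ech complex of $\sHom(P,Q)$. By \ref{koszul}, we have
\[
N(?,Q)=\varinjlim\cv(?,K_m(s)\ten Q).
\]
The complexes $K_m(s)\ten Q$ lie in $\cv_0$ because the $X_{s_i}$ cover
$X$. So $N(?,Q)$ is determined by $\cv_0$, and the fiber vanishes by lemma
\ref{change}. \qed

\subsection{Proof of the corollary}\label{proofcor}
We must identify $HC_*(X)$ with the cyclic homology of $M(X)$. For a mixed
complex $M$, let $CC(M)=\bigoplus_{i\geq0}M[2i]$, with differential $d+B$.
Put $T=CC(M(\co_X))$ and let $\widehat T$ be the product total complex of a
Cartan--Eilenberg resolution of $T$. This complex is $K$-injective
\cite[Appendix]{Weibel}, and $HC_n(X)=H^{-n}\Ga(X,\widehat T)$. The
homology of $T$ need not be quasi-coherent (we have
$H^{-1}T=\Omega^1_X/d\co_X$), so \ref{sheaves} does not apply. Instead we
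use the main theorem of \cite{Weibel}: \emph{for affine $U$, the canonical
morphism $CC(M(\co(U)))\to\Ga(U,\widehat T)$ is a quasi-isomorphism.}

Let $M(\co_X)\to J$ be a $K$-injective resolution of mixed complexes of
sheaves. As $T\to CC(J)$ is a quasi-isomorphism, the morphism
$T\to\widehat T$ extends uniquely to $CC(J)$ in the homotopy category. We
obtain morphisms
\[
CC(\Ga(U,J))\to\Ga(U,\widehat T),
\]
natural in the open set $U$. If $U$ is affine, then $M(\co(U))\to\Ga(U,J)$
represents $\tau\kappa_U$, which we have shown to be invertible. So the
displayed morphism is a quasi-isomorphism for affine $U$, by Weibel's
theorem. Both sides take the square of open sets $U\cap V$, $U$, $V$,
$U\cup V$ to a homotopy cartesian square. Induction on the size of an
affine cover gives the claim for separated quasi-compact open sets, and
then for $X$. \qed

\appendix

\section{Generation by perfect complexes}

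We prove the generation theorem used in \ref{key}. It is
\cite[6.8]{Rouquier}; for $Z=X$, see \cite[2.5]{Neeman} and
\cite[3.1.1]{BV}. We follow their induction. The device of extending
$E\oplus E[1]$ rather than $E$ goes back to \cite{TT}.

\subsection{An extension lemma}\label{extension}
Let $U=\spec A$, let $f=(f_i)$ and $g=(g_l)$ be finite families in $A$, and
let $j$ be the inclusion of $W=\bigcup U_{f_i}$ in $U$.

\begin{lemma}
Let $E$ be a perfect complex on $W$, acyclic on each $W\cap U_{g_l}$. There
is a perfect complex on $U$, acyclic on each $U_{g_l}$, whose restriction
to $W$ is isomorphic in $\cd W$ to a nonempty finite sum of shifts of $E$.
\end{lemma}

\begin{proof}
Represent $\R j_*E$ by a semi-free complex of $A$-modules. This is a
filtered union of bounded complexes of finitely generated free modules. By
(C), the identity of $E$ factors through $P|_W$ for one of them, say $P$.
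So $P|_W\cong E\oplus E'$. Let $e$ be the endomorphism $0\oplus\id$ of this
sum.

Let $K_m^+$ be the cone over the projection $K_m(f)\to\co_U$. By
\ref{koszul}, the morphism $P\to K_m^+\ten P$ is invertible over $W$, and
its colimit is the adjunction morphism $P\to\R j_*(P|_W)$. By (C), the
morphism $P\to\R j_*(P|_W)$ adjoint to $e$ factors through some
$K_m^+\ten P$. The cone $P'$ over the resulting morphism
$P\to K_m^+\ten P$ is perfect, and $P'|_W\cong\cone(e)\cong E\oplus E[1]$.

The colimit of $E\xrightarrow{g_l}E\xrightarrow{g_l}\cdots$ is acyclic. So
by (C), some power $g_l^n$ acts as zero on $E$ in $\cd W$. The cone over
$g_l^n:P'\to P'$ is acyclic on $U_{g_l}$ and restricts to
$P'|_W\oplus P'|_W[1]$. Replace $P'$ by this cone, for each $l$ in turn.
\end{proof}

\subsection{The generation theorem}\label{generation}
We use the notation of \ref{key}.

\begin{theorem}
Each object of $\cd_{qc}X$ which is acyclic off $Z$ lies in
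$\langle\cp_Z(X)\rangle$.
\end{theorem}

\begin{proof}
In a triangulated category with sums, a set of compact objects which is
stable under shifts and has zero right orthogonal generates the category
under triangles and sums \cite[3.2]{Neeman}. Perfect complexes are compact
by (C). So let $F\in\cd_{qc}X$ be acyclic off $Z$ and right orthogonal to
$\cp_Z(X)$. We show that $F=0$, by induction on the size of an affine cover
of $X$, starting from the empty scheme. Write $X=U\cup V$, where $U$ is
affine and $V$ has a smaller affine cover. Choose finite families $f$ and
$g$ in $\co(U)$ such that $W=U\cap V$ is $\bigcup U_{f_i}$ and
$U\setminus Z$ is $\bigcup U_{g_l}$. Denote by $j_U$, $j_V$, $j_W$ the
inclusions into $X$.

The complex $K_m(f,g)$ on $U$ is acyclic on $W'=W\cup(U\setminus Z)$. So
the extension by zero of its dual is perfect on $X$ and acyclic off $Z$.
Orthogonality gives $\R\Ga(U,K_m(f,g)\ten F)=0$. Passing to the colimit
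(\ref{koszul}), we get the first of the isomorphisms
\[
\R\Ga(U,F)\iso\R\Ga(W',F)\iso\R\Ga(W,F).
\]
The second holds because $F$ is acyclic off $Z$. By \eqref{serre}, the
morphism $F\to\R j_{V*}(F|_V)$ is therefore invertible over $U$, hence over
$X$.

Now let $E\in\cp_Z(V)$. Lemma \ref{extension} provides a perfect complex
$P$ on $U$, acyclic off $Z$, and an isomorphism $P|_W\cong E'|_W$, where
$E'$ is a nonempty finite sum of shifts of $E$. The fiber $Q$ of
\[
\R j_{U*}P\oplus\R j_{V*}E'\to\R j_{W*}(E'|_W)
\]
restricts to $P$ on $U$ and to $E'$ on $V$. So it is perfect and acyclic
off $Z$, and
\[
\R\Hom_V(E',F|_V)=\R\Hom_X(Q,\R j_{V*}(F|_V))=\R\Hom_X(Q,F)=0.
\]
Thus $F|_V$ is right orthogonal to $\cp_Z(V)$. It vanishes by induction,
and so does $F\cong\R j_{V*}(F|_V)$.
\end{proof}

\end{document}
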